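\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gener}{\mathcal{L}}
\newcommand{\KatoC}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Heat kernels of general L\'evy--Schr\"odinger operators with Kato potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two-sided estimates for the heat kernel of $\gener+q$, where $\gener$ generates an arbitrary L\'evy process with bounded transition densities and $q$ is an arbitrary Kato potential. The perturbed kernel lies between multiples of the free kernels at a slightly earlier and a slightly later time, suitably centered. We assume no symmetry, scaling, absolute continuity or tail condition on the L\'evy measure, and the constants are explicit. Under on-diagonal doubling we characterize the potentials of constant sign for which estimates of this type hold, on finite and infinite time horizons. If the free semigroup also satisfies a gradient estimate, we obtain H\"older and gradient bounds with the same off-diagonal decay. The proofs use no 3G or 4G inequality. They rest on a parabolic Harnack inequality and a comparison principle, both valid for all these processes.
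\end{abstract}

\section{Introduction}

Let $d\in\N$ and let $X$ be a L\'evy process in $\Rd$ with $\E e^{i\xi\cdot X_t}=e^{-t\Phi(\xi)}$ and generator
$$
\gener\varphi(x)=\sum_{i,j}Q_{ij}\partial_i\partial_j\varphi(x)+b\cdot\nabla\varphi(x)
+\int_{\Rd}\big(\varphi(x+w)-\varphi(x)-\nabla\varphi(x)\cdot w\,\mathbf 1_{|w|<1}\big)\,\nu(dw).
$$
The non-negative definite matrix $Q$, the vector $b$ and the L\'evy measure $\nu$ are arbitrary. Our aim is to estimate the heat kernel of the Schr\"odinger operator $\gener+q$ by the heat kernel of $\gener$, without knowing the shape of the latter. One assumption is in force throughout.

\begin{itemize}
\item[\textbf{(H)}] For every $t>0$,
$$
\Lambda(t):=(2\pi)^{-d}\int_{\Rd}e^{-t\Re\Phi(\xi)}\,d\xi<\infty .
$$
\end{itemize}
This says exactly that $X_t$ has a bounded density $p_t$ for every $t>0$. We take its continuous version and put
$$
\theta_s(z)=\frac{p_s(z)}{\Lambda(s/8)}\in[0,1],\qquad s>0,\ z\in\Rd .
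$$

For a Borel function $q:\Rd\to\R$ consider the Feynman--Kac operators
$$
P^q_t\varphi(x)=\E^x\big[e^{A_t}\varphi(X_t)\big],\qquad A_t=\int_0^tq(X_u)\,du,
$$
and let $P_t=P^0_t$. A hat refers to the dual process $-X$. Define
$$
K_q(t)=\sup_{x\in\Rd}\max\Big\{\int_0^tP_u|q|(x)\,du,\ \int_0^t\widehat P_u|q|(x)\,du\Big\},\qquad t\in(0,\infty].
$$
The Kato class $\KatoC$ consists of those $q$ for which $K_q(t)\to0$ as $t\to0$. Here is our main result.

\begin{thm}\label{th:main}
Let (H) hold and let $q\in\KatoC$. Each $P^q_t$, $t>0$, has a bounded kernel $p^q_t(x,y)$, continuous in $(x,y)$, and these kernels satisfy the Chapman--Kolmogorov equation. If $0<s\leq t$ and $\tau\in(0,\infty]$ are such that $K_q(\tau)\leq s/(400t)$, then for all $x,y,z\in\Rd$,
\begin{align}
\theta_s(z)^2\,p^q_t(x,y)&\leq 2^{1+s/\tau}\,p_{t+s}(y-x+z),\label{eq:upper}\\
\theta_s(z)^2\,p_t(y-x)&\leq 2^{1+s/\tau}\,p^q_{t+s}(x,y+z).\label{eq:lower}
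\end{align}
\end{thm}

Let $z_s$ be a point at which $p_s$ attains its maximum. For symmetric $X$ we take $z_s=0$. Then $\theta_s(z_s)\geq\Lambda(2s)/\Lambda(s/8)$. Hence for every $q\in\KatoC$, $\eps\in(0,1/2]$ and $t>0$ there is a constant $C$ such that
\begin{equation}\label{eq:twosided}
C^{-1}p_{(1-\eps)t}(y-x-z_{\eps t})\leq p^q_t(x,y)\leq C\,p_{(1+\eps)t}(y-x+z_{\eps t}),\qquad x,y\in\Rd .
\end{equation}
The constant is uniform on bounded time intervals under the following doubling condition.

\begin{itemize}
\item[\textbf{(D)}] There is a constant $C_D$ such that $\Lambda(t)\leq C_D\Lambda(2t)$ for $0<t\leq1$.
\end{itemize}
We write (D$_\infty$) if this inequality holds for all $t>0$. The change of time in \eqref{eq:twosided} cannot be avoided in general. For a stable subordinator and $q\geq0$, the bound $p^q_t(x,y)\leq Cp_t(y-x)$ forces $q$ to be essentially bounded \cite[Section 3]{BBS}. For the Laplacian, the difference between estimates with and without a change of time is studied in \cite{BDS,JS}. However, nothing is lost when the free kernel is insensitive to such a change.

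\begin{cor}\label{cor:bridge}
Let (H) hold.
\begin{itemize}
\item[(1)] If $K_q(t)<\infty$, then for all $x,y,z\in\Rd$,
$$
\theta_t(z)^2\int_0^t\!\!\int_{\Rd}p_u(w-x)|q(w)|p_{t-u}(y-w)\,dw\,du\leq1600\,K_q(t)\,p_{2t}(y-x+z).
$$
\item[(2)] Suppose that $X$ is symmetric, (D) holds, and $p_{2t}\leq c\,p_t$ for $t\leq t_0$. Then for every $q\in\KatoC$ there is $C$ such that
$$
e^{-CK_q(t)}p_t(y-x)\leq p^q_t(x,y)\leq e^{CK_q(t)}p_t(y-x),\qquad t\leq t_0,\ x,y\in\Rd .
$$
\end{itemize}
\end{cor}

The proof of Theorem \ref{th:main} has two ingredients. The first is a parabolic Harnack inequality for $p_t$, Lemma \ref{lem:harnack}. We obtain it by sharing the jumps of $X_{2s}$ at random between two copies of $X_s$ and bounding the resulting conditional density by a Fourier integral, in the spirit of Esseen's estimates of concentration functions \cite{Esseen}. For symmetric random walks on finite Abelian groups, a related comparison between different times was proved by Price \cite{Price} with other means.

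The second ingredient is the inequality
$$
P^q_tS\big[(P_{\eps t}f)^2\big]\leq C\,SP_{(1+\eps)t}\big[f^2\big],
$$
where $S$ is any positive convolution operator, together with its reverse counterpart (Theorem \ref{th:key}). The additional time $\eps t$ produces a positive term, which absorbs the error caused by the potential. Here we use the semigroup interpolation of Bakry and \'Emery \cite{BE}. The use of square roots in non-local gradient estimates goes back to \cite{BHLLMY}, and a convexity property similar to \eqref{eq:convex} appears in \cite{WZ}. The two ingredients are combined in Section \ref{sec:estimates}.

For $\gener=\Delta$, estimates of the form \eqref{eq:twosided} are the classical Gaussian bounds for Kato potentials, see \cite{AS,Simon} and the account in \cite{BDS}. For stable and stable-like processes, comparability of $p^q$ and $p$ was proved by Song \cite{Song} and by Bogdan, Hansen and Jakubowski \cite{BHJ}; see \cite{CKS,CW} for killed processes and for diffusions with jumps. Our starting point is the paper of Grzywny, Kaleta and Sztonyk \cite{GKS}. They proved comparability for symmetric L\'evy densities with a radial decreasing profile that satisfies a scaling condition at zero and a convolution condition at infinity. This includes the relativistic operators.

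Bogdan and Szczypkowski \cite{BS} introduced majorization by a second kernel through a 4G inequality. Bogdan, Butko and Szczypkowski \cite{BBS} carried this out for the $1/2$-stable and inverse Gaussian subordinators, and expected the method to apply quite generally. Kim, Kim and Kuwae \cite{KKK}, extending work of Takeda \cite{Takeda}, treated general Feynman--Kac perturbations of symmetric Markov processes. They assume that the jump measure has a density and that the free heat kernel estimates are stable under the passage to comparable Dirichlet forms.

These results start from explicit off-diagonal information on the free kernel. Theorem \ref{th:main} needs none, and it supplies a majorant and a minorant for every L\'evy process with bounded densities. It covers singular, one-sided, truncated and super-exponentially decaying L\'evy measures, with or without drift and Gaussian part. It does not cover processes with unbounded densities, such as the Gamma subordinator.

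We mention three examples. Corollary \ref{cor:bridge}(2) contains the comparability result of \cite{GKS}, by Lemmas 2.1, 2.3 and Corollary 3.3 there. Its hypotheses pass to products of independent processes, so it also applies to cylindrical symmetric stable processes and to the many-particle operator $-\sum_{i\leq N}(\sqrt{-\Delta_i+m^2}-m)$ on $\R^{3N}$. Finally, the freedom to choose $z$ is useful for one-sided processes. For every $\alpha$-stable subordinator, $q\in\KatoC$, $\eps\in(0,1/2]$ and $t_0>0$ we obtain
\begin{equation}\label{eq:subord}
C^{-1}p_{(1+\eps)t}(y-x)\leq p^q_t(x,y)\leq C\,p_{(1-\eps)t}(y-x),\qquad t\leq t_0,\ x,y\in\R .
\end{equation}
The upper bound for $\alpha=1/2$ is due to \cite{BBS}.

Our second result goes beyond the Kato class and allows an infinite time horizon. It says that the obvious necessary condition for two-sided estimates is also sufficient. In this statement $p^q_t$ denotes the density of the measure $dx\,\E^x[e^{A_t};X_t\in dy]$.

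\begin{thm}\label{th:global}
Let $T\in(0,\infty]$. Assume (H) and (D), and also (D$_\infty$) if $T=\infty$. Let $q$ have constant sign or satisfy $K_q(T)<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] There is $M$ such that for every $t<T$ the functions $P^q_t1$ and $\widehat P^q_t1$ take values in $[M^{-1},M]$ almost everywhere.
\item[(ii)] There are $a_1\in(0,1)$, $a_2>0$ and $C$ such that for every $t<T$ and almost all $(x,y)$,
$$
C^{-1}p_{(1-a_1)t}(y-x-z_{a_1t})\leq p^q_t(x,y)\leq C\,p_{(1+a_2)t}(y-x+z_{a_2t}).
$$
\end{itemize}
\end{thm}

To state the regularity result we need an integral gradient estimate for the free semigroup.

\begin{itemize}
\item[\textbf{(G)}] We have $p_t\in C^1(\Rd)$ and $\|\nabla p_t\|_{1}\leq1/h(t)$ for $t>0$, where $h:(0,\infty)\to(0,\infty)$ is non-decreasing and $h(2t)\leq C_Gh(t)$.
\end{itemize}
This is a condition on small times, since $h$ may be taken constant for $t\geq1$. If $\Re\Phi(\xi)\approx|\xi|^\alpha$ for large $|\xi|$, with $\alpha\in(0,2]$, then (H) and (D) are immediate, and (G) holds with $h(t)=c(t\wedge1)^{1/\alpha}$ by the gradient estimates of \cite{SSW}. This covers all non-degenerate stable processes, with their large jumps modified in any way. Let
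$$
\omega_t(r)=\frac r{h(t)}+\inf_{0<\delta\leq t}\Big\{K_q(\delta)+r\int_\delta^t\frac{K_q(u)}{h(u)}\frac{du}u\Big\},\qquad
\ell(t)=\frac1{h(t)}+\int_0^t\frac{K_q(u)}{h(u)}\frac{du}u .
$$
For $q\in\KatoC$ we have $\omega_t(r)\to0$ as $r\to0$.

\begin{thm}\label{th:reg}
Let (H), (D) and (G) hold. Let $q\in\KatoC$, $\eps\in(0,1/2]$ and $t_0>0$, and put $\bar p_t(w)=p_{(1+2\eps)t}(w+2z_{\eps t})$. There is $C$ such that for $t\leq t_0$ and $x,x',y\in\Rd$,
\begin{equation}\label{eq:holder}
|p^q_t(x,y)-p^q_t(x',y)|\leq C\,\omega_t(|x-x'|)\big(\bar p_t(y-x)+\bar p_t(y-x')\big).
\end{equation}
If $\ell(t)<\infty$, then $p^q_t(\cdot,y)\in C^1(\Rd)$ and
\begin{equation}\label{eq:grad}
|\nabla_xp^q_t(x,y)|\leq C\,\ell(t)\,\bar p_t(y-x).
\end{equation}
\end{thm}

For instance, let $\Re\Phi(\xi)\approx|\xi|^\alpha$ at infinity and $|q(x)|\leq c|x|^{-\beta}$ with $0<\beta<\alpha\wedge d$. Then $K_q(u)\leq Cu^{1-\beta/\alpha}$ for $u\leq1$. The kernel is therefore $(\alpha-\beta)$-H\"older in $x$ if $\alpha-\beta<1$, and $C^1$ if $\alpha-\beta>1$.

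Theorem \ref{th:reg} also sharpens \cite[Theorem 1.2]{GKS} in the setting of that paper. The majorant there decays only polynomially, while ours is comparable to $p_t$. The additional assumption (C) on the profile made there is no longer needed. The details are at the end of Section \ref{sec:reg}. Integrating our estimates gives the following smoothing properties.

\begin{cor}\label{cor:smooth}
Under the assumptions of Theorem \ref{th:reg}, for $t\leq t_0$, $1\leq r\leq\infty$ and $\varphi\in L^r(\Rd)$,
$$
|P^q_t\varphi(x)-P^q_t\varphi(x')|\leq C\,\omega_t(|x-x'|)\,\Lambda(t)^{1/r}\|\varphi\|_r .
$$
If $\ell(t)<\infty$, then also $\|\nabla P^q_t\varphi\|_\infty\leq C\ell(t)\Lambda(t)^{1/r}\|\varphi\|_r$.
\end{cor}

The letters $c$ and $C$ stand for positive constants whose values may change between lines, and $f\approx g$ means $cg\leq f\leq Cg$. Powers of functions, such as $p_r^2$ and $p_r^n$, are pointwise powers. An inequality between operators is understood to hold on non-negative functions.

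\section{Preliminaries}

By (H) and Fourier inversion, $p_t$ is continuous and vanishes at infinity. Plancherel's theorem gives
\begin{equation}\label{eq:sup}
\Lambda(2t)=\|p_t\|_2^2\leq\|p_t\|_\infty\leq\Lambda(t).
\end{equation}
The same identity shows that boundedness of all the densities implies (H). Since $\Lambda$ is positive and non-increasing, (D) implies that $\Lambda(c_1t)\approx\Lambda(c_2t)$ on every bounded time interval, for any fixed $c_1,c_2>0$. Under (D$_\infty$) this holds for all $t>0$.

By a \emph{convolution operator} we mean $S\varphi(x)=\int\varphi(x+w)\,\mu(dw)$, where $\mu$ is a finite positive measure. These operators commute with each other, and with $\gener$ on $C_b^\infty(\Rd)$. If $\mu(dw)=g(w)\,dw$, we write $S=[g]$. Thus $[g]$ has the kernel $g(y-x)$, and we have $[g_1][g_2]=[g_1*g_2]$ and $P_t=[p_t]$.

\begin{lem}\label{lem:harnack}
Let $0<s\leq t$, $r>0$ and $n\in[2,\infty)$. Then
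$$
p_t(x)\,p_{s+r}(z)^n\leq\Lambda(s/4)\,(p_{t+s}*p_r^n)(x+z),\qquad x,z\in\Rd .
$$
\end{lem}

\begin{proof}
It suffices to treat $t=s$, since the general case follows by convolution with $p_{t-s}$ in $x$.

Let $(w_j)$ be the atoms, listed with multiplicity, of a Poisson random measure with intensity $2s\nu$. Let $(\sigma_j)$ be independent and uniform on $\{0,1\}$. Let $W_0,W_1$ be Gaussian vectors with characteristic function $e^{-s\xi\cdot Q\xi}$. We take all these objects to be independent. For $i=0,1$ put
$$
Y_i=sb+W_i+\lim_{\eta\to0}\Big(\sum_{j:\,\sigma_j=i,\ |w_j|>\eta}w_j-s\int_{\eta<|w|<1}w\,\nu(dw)\Big).
$$
The atoms with marks $0$ and $1$ form independent Poisson random measures with intensity $s\nu$. By the L\'evy--It\^o decomposition \cite[Section 19]{Sato}, the limits exist almost surely, and $Y_0,Y_1$ are independent with density $p_s$. The sum $Z=Y_0+Y_1$ has density $p_{2s}$. It is measurable with respect to the $\sigma$-field $\mathcal G$ generated by $(w_j)$ and $W_0+W_1$.

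Given $\mathcal G$, the remaining randomness in $Y_1$ comes from the marks and from $(W_1-W_0)/2$. Computing first with $|w_j|>\eta$ and then letting $\eta\to0$, we get
$$
\big|\E[e^{i\xi\cdot Y_1}\mid\mathcal G]\big|=e^{-s\xi\cdot Q\xi/2}\prod_j\big|\cos(\xi\cdot w_j/2)\big| .
$$
Let $\kappa$ be the integral of the right-hand side with respect to $(2\pi)^{-d}d\xi$. Define $\kappa_0$ in the same way, with the product restricted to those $j$ for which $\sigma_j=0$. Then $\kappa\leq\kappa_0$, and the pair $(Y_0,\kappa_0)$ is independent of $Y_1$. Since $1-|\cos(a/2)|\geq(1-\cos a)/4$, the exponential formula gives
$$
\E\kappa_0=(2\pi)^{-d}\int\exp\Big(-\tfrac s2\,\xi\cdot Q\xi-s\int\big(1-|\cos(\xi\cdot w/2)|\big)\nu(dw)\Big)d\xi\leq\Lambda(s/4).
$$
In particular $\kappa<\infty$ almost surely. By Fourier inversion, the conditional law of $Y_1$ given $\mathcal G$ has a density bounded by $\kappa$, and so $\kappa>0$.

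Let $g(w)=p_r(z-w)^n$. For every Borel $\varphi\geq0$ we obtain
$$
\E\varphi(Y_1)\cdot\E\frac{g(Y_0)}{\kappa_0}\leq\E\frac{\varphi(Y_1)g(Z-Y_1)}{\kappa}\leq\int\varphi(x)\,\E g(Z-x)\,dx .
$$
Here $\E g(Z-x)=(p_{2s}*p_r^n)(x+z)$. By continuity it follows that for every $x$,
$$
p_s(x)\,\E\big[g(Y_0)/\kappa_0\big]\leq(p_{2s}*p_r^n)(x+z).
$$
Finally, the Jensen and Cauchy--Schwarz inequalities yield
$$
p_{s+r}(z)^n=\big(\E\,g(Y_0)^{1/n}\big)^n\leq\big(\E\,g(Y_0)^{1/2}\big)^2\leq\E\big[g(Y_0)/\kappa_0\big]\,\E\kappa_0 ,
$$
which completes the proof.
\end{proof}

Taking $n=2$ and replacing both $s$ and $r$ by $s/2$, we get for $0<s\leq2t$
\begin{equation}\label{eq:harnack}
p_t(x)\,p_s(z)^2\leq\Lambda(s/8)\,(p_{t+s/2}*p_{s/2}^2)(x+z)\leq\Lambda(s/8)^2\,p_{t+s}(x+z).
\end{equation}

\section{Kato class and Feynman--Kac kernels}

The arguments in this section are of a standard kind, cf.\ \cite{CZ}. We include them because $X$ need not be symmetric. Write $A^*_t=\int_0^t|q(X_u)|\,du$ and
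$$
M_t(q)=\sup_{u\leq t}\,\sup_{x\in\Rd}\,\max\big\{P^q_u1(x),\widehat P^q_u1(x)\big\}.
$$
By time reversal, $\widehat P^q_t$ is the transpose of $P^q_t$ with respect to the Lebesgue measure. By the Markov property, $K_q$ is subadditive. Jensen's inequality and Khas'minskii's lemma give
\begin{equation}\label{eq:khas}
e^{-K_q(t)}\leq P^q_t1(x)\leq\E^xe^{A^*_t}\leq\frac1{1-K_q(t)}\qquad\text{if }K_q(t)<1,
\end{equation}
and the same holds for the dual process. Hence $M_t(q)\leq(1-K_q(\tau))^{-1-t/\tau}$ whenever $K_q(\tau)<1$.

For an integer $k\geq2$, the variable $A_t$ is the arithmetic mean of the $k$ variables $\frac k{k-1}(A_t-A_{jt/k}+A_{(j-1)t/k})$. By convexity of the exponential function,
\begin{equation}\label{eq:split}
P^q_t\leq\frac1k\sum_{j=1}^kP^{q'}_{(j-1)t/k}\,P_{t/k}\,P^{q'}_{(k-j)t/k},\qquad q'=\frac k{k-1}\,q .
\end{equation}

\begin{lem}\label{lem:kernel}
Let $q\in\KatoC$. Each $P^q_t$ maps bounded Borel functions to continuous functions and has a bounded continuous kernel $p^q_t$. The Chapman--Kolmogorov equation holds at all points. Moreover, for $n\geq2$,
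\begin{equation}\label{eq:near}
p^q_t(x,y)\geq\Big(\Lambda(t/2)\,M_{t/2}\big(-\tfrac2{n-1}q\big)\Big)^{1-n}p_t(y-x)^n,\qquad x,y\in\Rd .
\end{equation}
\end{lem}

\begin{proof}
From \eqref{eq:split} with $k=2$, \eqref{eq:sup} and duality we get
\begin{equation}\label{eq:ultra}
\sup_x|P^q_t\varphi(x)|\leq\Lambda(t/2)\,M_{t/2}(2q)\,\|\varphi\|_1 .
\end{equation}
By \eqref{eq:khas}, the norms of $P^q_\delta-P_\delta$ on $L^1$ and on bounded functions tend to zero with $\delta$. Since
$$
P^q_t-P_\delta P^q_{t-2\delta}P_\delta=(P^q_\delta-P_\delta)P^q_{t-\delta}+P_\delta P^q_{t-2\delta}(P^q_\delta-P_\delta),
$$
the operators $P_\delta P^q_{t-2\delta}P_\delta$ converge to $P^q_t$ in the norm of operators from $L^1$ to bounded functions. They have bounded continuous kernels, by \eqref{eq:ultra} and the continuity of translations in $L^1$. So these kernels converge uniformly, and the limit $p^q_t$ is a kernel of $P^q_t$. Similarly, for bounded $\varphi$ the continuous functions $P_\delta P^q_{t-\delta}\varphi$ converge uniformly to $P^q_t\varphi$. For each $x$, the Chapman--Kolmogorov equation holds for almost every $y$, and both its sides are continuous in $y$.

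H\"older's inequality on the event that $X_t$ lies in a small ball around $y$ gives
$$
p_t(y-x)^n\leq p^q_t(x,y)\,p_t^{-q/(n-1)}(x,y)^{n-1}.
$$
Now \eqref{eq:near} follows from \eqref{eq:ultra}.
\end{proof}

Let $(\chi_j)$ be a smooth, non-negative, compactly supported approximate identity.

\begin{lem}\label{lem:mollify}
Suppose that $K_q(t)<\infty$ and $M_t(\gamma q)<\infty$ for some $\gamma>1$. Then $q_j=q*\chi_j$ belongs to $C_b^\infty(\Rd)$, and we have $K_{q_j}\leq K_q$ and $M_t(\lambda q_j)\leq M_t(\lambda q)$ for all $\lambda\in\R$. For bounded $\varphi$, the functions $P_t^{q_j}\varphi$ converge to $P^q_t\varphi$ in $L^1_{\rm loc}(\Rd)$.
\end{lem}

\begin{proof}
The function $\int_0^tp_u\,du$ is lower semicontinuous and non-zero, so it is bounded away from zero on some ball. Thus $q$ is uniformly locally integrable and $q_j\in C_b^\infty$. The two inequalities follow from translation invariance and Jensen's inequality.

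Let $D$ be a ball. By bounded convergence,
$$
\E\int_0^t\!\!\int_D|q_j-q|(x+X_u)\,dx\,du\to0 .
$$
So the variables $\exp\int_0^tq_j(x+X_u)\,du$ converge in measure on the product of $D$ and the probability space. They are bounded in $L^\gamma$, and therefore converge in $L^1$.
\end{proof}

\begin{lem}\label{lem:improve}
Let $q$ have constant sign or satisfy $K_q(T)<\infty$, and assume condition (i) of Theorem \ref{th:global}. Then $K_q(T)<\infty$, and there is $\delta\in(0,1]$ such that $M_t((1+\delta)q)$ and $M_t(-\delta q)$ are bounded for $t<T$.
\end{lem}

\begin{proof}
We argue for $X$; the dual process is treated in the same way. If $q\geq0$, then $\int_0^tP_uq\,du\leq\log M$ almost everywhere by Jensen's inequality, and everywhere by lower semicontinuity. If $q\leq0$ and $V=|q|\wedge j$, then Duhamel's formula gives
$$
1\geq1-P_t^{-V}1=\int_0^tP_u\big(VP^{-V}_{t-u}1\big)\,du\geq M^{-1}\int_0^tP_uV\,du .
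$$
So $K:=K_q(T)<\infty$ in all cases. By Fatou's lemma, $P^q_t1\leq\liminf_{u\to0}P_uP^q_{t-u}1\leq M$ at every point.

Let $L=2K+1$ and $e_k(t,x)=\E^x[e^{A_t};A^*_t\geq kL]$ for $k\geq0$ and $0\leq t<T$. By Markov's inequality, $\PP^x(A_t^*<L)\geq1/2$. Hence $e_0-e_1\geq e^{-L}/2$, and so $e_1\leq\varrho\,e_0$ with $\varrho=1-e^{-L}/(2M)$. Let $\tau_k$ be the first time at which $A^*$ reaches $kL$. The strong Markov property gives
$$
e_{k+1}(t,x)=\E^x\big[e^{A_{\tau_k}}e_1(t-\tau_k,X_{\tau_k});\,\tau_k\leq t\big]\leq\varrho\,e_k(t,x).
$$
Therefore $\E^xe^{(1+\delta)A_t}\leq M\sum_{k\geq0}e^{\delta L(k+1)}\varrho^k$, which is finite for small $\delta$. If also $\delta K\leq1/2$, then $M_t(-\delta q)\leq2$ by \eqref{eq:khas}.
\end{proof}

\section{Perturbation}

For $\gamma\in\R\setminus\{0,1\}$ let
$$
F_\gamma(r)=\Big|\frac{r^\gamma-1}\gamma-(r-1)\Big|,\qquad r>0 .
$$
Then $F_\gamma(1)=F_\gamma'(1)=0$ and $F_\gamma''(r)=|\gamma-1|r^{\gamma-2}$. For $v\in C_b^\infty(\Rd)$ with $\inf v>0$ define
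$$
\Gamma_\gamma(v)(x)=|\gamma-1|\,\frac{\nabla v(x)\cdot Q\nabla v(x)}{v(x)}+\int v(x)\,F_\gamma\Big(\frac{v(x+w)}{v(x)}\Big)\,\nu(dw).
$$
A direct computation, in which the first-order terms cancel, shows that
\begin{equation}\label{eq:chain}
\gamma^{-1}v^{1-\gamma}\gener(v^\gamma)=\gener v+\sgn(\gamma-1)\,\Gamma_\gamma(v).
\end{equation}
The functions $(a,\xi)\mapsto\xi\cdot Q\xi/a$ and $(a,a')\mapsto aF_\gamma(a'/a)$ are convex and homogeneous of degree one. By Jensen's inequality, every non-zero convolution operator $S$ satisfies
\begin{equation}\label{eq:convex}
\Gamma_\gamma(Sv)\leq S\,\Gamma_\gamma(v).
\end{equation}

We now prove the comparison principle.

\begin{thm}\label{th:key}
Let $q\in C_b^\infty(\Rd)$, $t,\eps>0$, $n,B>1$ and $\gamma\in\R\setminus[0,1]$, and put $\sigma=\sgn\gamma$. Suppose that
\begin{gather}
B^{-1}\leq(P^{\gamma q}_s1)^{1/\gamma}\leq B,\qquad0\leq s\leq t,\label{eq:gauge}\\
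\sigma(r-1)(\rho-1)\leq\eps F_{1/n}(r)+F_\gamma(\rho),\qquad r>0,\ B^{-2}\leq\rho\leq B^2.\label{eq:young}
\end{gather}
Then for every convolution operator $S$ and every bounded uniformly continuous $f\geq0$,
\begin{align}
P^q_tS\big[(P_{\eps t}f)^n\big]&\leq B\,SP_{(1+\eps)t}\big[f^n\big]&&\text{if }\gamma>1,\label{eq:keyup}\\
P^q_tS\big[f^n\big]&\geq B^{-1}SP_{(1-\eps)t}\big[(P_{\eps t}f)^n\big]&&\text{if }\gamma<0\text{ and }\eps\leq1.\label{eq:keylow}
\end{align}
\end{thm}

\begin{proof}
By uniform approximation we may assume that $f\in C_b^\infty$ and $\inf f>0$. We may also assume that $S\neq0$. For $s\in[0,t]$ let $m_s=(P_{\eps(t-s)}f)^n$ if $\sigma=1$, and $m_s=(P_{\eps s}f)^n$ if $\sigma=-1$. Put
$$
u_s=SP_{(1+\sigma\eps)s}\,m_s,\qquad v_s=(P_s^{\gamma q}1)^{1/\gamma}.
$$
These functions are bounded away from zero, smooth in $x$ and $C^1$ in $s$, with bounded derivatives. For $v_s$ this follows from the formula $P_s^{\gamma q}1(x)=\E\exp(\gamma\int_0^sq(x+X_r)\,dr)$ and from the Feynman--Kac equation $\partial_s(v_s^\gamma)=(\gener+\gamma q)(v_s^\gamma)$.

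By \eqref{eq:chain} with exponent $1/n$,
$$
\partial_sm_s=-\sigma\eps\,n\,m_s^{1-1/n}\gener(m_s^{1/n})=-\sigma\eps\big(\gener m_s-\Gamma_{1/n}(m_s)\big).
$$
Using \eqref{eq:convex} we obtain
\begin{equation}\label{eq:u}
\sigma(\partial_s-\gener)u_s=\eps\,SP_{(1+\sigma\eps)s}\Gamma_{1/n}(m_s)\geq\eps\,\Gamma_{1/n}(u_s).
\end{equation}
The equation for $v_s^\gamma$ and \eqref{eq:chain} give
\begin{equation}\label{eq:v}
\sigma(\partial_s-\gener-q)v_s=\Gamma_\gamma(v_s).
\end{equation}

Fix $s$ and $x$. Write $U=Q^{1/2}\nabla\log u_s(x)$, $V=Q^{1/2}\nabla\log v_s(x)$, $r=u_s(x+w)/u_s(x)$ and $\rho=v_s(x+w)/v_s(x)$. The product rule for $\gener$ reads
$$
\gener(u_sv_s)-u_s\gener v_s-v_s\gener u_s=u_sv_s\Big(2\,U\cdot V+\int(r-1)(\rho-1)\,\nu(dw)\Big).
$$
Together with \eqref{eq:u} and \eqref{eq:v}, it yields
\begin{align*}
\frac{\sigma(\partial_s-\gener-q)(u_sv_s)}{u_sv_s}\geq{}&\eps\big(1-\tfrac1n\big)|U|^2+|\gamma-1|\,|V|^2-2\sigma\,U\cdot V\\
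&+\int\big(\eps F_{1/n}(r)+F_\gamma(\rho)-\sigma(r-1)(\rho-1)\big)\,\nu(dw).
\end{align*}
The integrand is non-negative by \eqref{eq:gauge} and \eqref{eq:young}. Expanding \eqref{eq:young} to second order at $r=\rho=1$, we see that $2\sigma aa'\leq\eps(1-1/n)a^2+|\gamma-1|a'^2$ for all real $a,a'$. So the first line on the right-hand side is non-negative too.

By It\^o's formula, $s\mapsto\sigma\,\E^x[e^{A_s}(u_{t-s}v_{t-s})(X_s)]$ is non-increasing. As $v_0=1$, we get $\sigma P^q_tu_0\leq\sigma u_tv_t$. The assertions follow from $B^{-1}\leq v_t\leq B$.
\end{proof}

For $n=2$, condition \eqref{eq:young} is easy to check. We have $F_{1/2}(r)=(\sqrt r-1)^2$ and $|r-1|\leq F_{1/2}(r)+2F_{1/2}(r)^{1/2}$. Hence, if $|\rho-1|\leq a$ and $F_\gamma(\rho)\geq c(\rho-1)^2$, then
\begin{equation}\label{eq:ntwo}
|r-1|\,|\rho-1|\leq(a+1/c)\,F_{1/2}(r)+F_\gamma(\rho),\qquad r>0 .
\end{equation}

\begin{cor}\label{cor:key}
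Let $q\in\KatoC$, $\eps\in(0,1]$ and $\tau\in(0,\infty]$ satisfy $K_q(\tau)\leq\eps/50$. Then both \eqref{eq:keyup} and \eqref{eq:keylow} hold for every $t>0$, with $n=2$ and $B=2^{(1+\eps t/\tau)/25}$.
\end{cor}

\begin{proof}
Both sides of these inequalities are continuous, so by Lemma \ref{lem:mollify} we may assume that $q\in C_b^\infty$.

First let $t\leq\tau$ and $\gamma=\pm25/\eps$. By \eqref{eq:khas} we have $1/2\leq P_s^{\gamma q}1\leq2$ for $s\leq t$. Thus \eqref{eq:gauge} holds with the constant $2^{1/|\gamma|}$. For $4^{-1/|\gamma|}\leq\rho\leq4^{1/|\gamma|}$ we have $|\rho-1|\leq3/|\gamma|$ and
$$
F_\gamma''(\rho)\geq\tfrac{24}{25}\,|\gamma|\,4^{-27/25}\geq|\gamma|/5 ,
$$
so that $F_\gamma(\rho)\geq|\gamma|(\rho-1)^2/10$. Since $13/|\gamma|\leq\eps$, \eqref{eq:ntwo} implies \eqref{eq:young}. Theorem \ref{th:key} gives both inequalities with the constant $2^{\eps/25}$.

For general $t$, divide $[0,t]$ into at most $1+t/\tau$ equal intervals of length at most $\tau$. The right-hand sides of \eqref{eq:keyup} and \eqref{eq:keylow} are again convolution operators applied to squares. We can therefore apply the inequalities successively on these intervals.
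\end{proof}

\section{Estimates of the kernel}\label{sec:estimates}

Let $g\geq0$ be integrable and $r>0$. Take $f=p_r(y-\cdot)$ in \eqref{eq:keyup} and \eqref{eq:keylow}, with $S=[g]$ and with $S$ the identity, respectively. Whenever these inequalities hold for $X$ and for its dual, we obtain
\begin{gather}
P^q_t\,[g*p^n_{r+\eps t}]\leq B\,[g*p_{(1+\eps)t}*p_r^n],\qquad
[g*p^n_{r+\eps t}]\,P^q_t\leq B\,[g*p_{(1+\eps)t}*p_r^n],\label{eq:opup}\\
P^q_t\,[p_r^n]\geq B^{-1}[p_{(1-\eps)t}*p^n_{r+\eps t}].\label{eq:oplow}
\end{gather}
The second inequality in \eqref{eq:opup} is the transpose of the first one for the dual process.

\begin{proof}[Proof of Theorem \ref{th:main}]
The first assertion is contained in Lemma \ref{lem:kernel}. Let $g=p_{(t+s)/2}(\cdot+z)$. By \eqref{eq:split} and \eqref{eq:harnack},
$$
P^q_t\leq\tfrac12\big(P^{2q}_{t/2}P_{t/2}+P_{t/2}P^{2q}_{t/2}\big),\qquad p_s(z)^2P_{t/2}\leq\Lambda(s/8)\,[g*p^2_{s/2}].
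$$
Corollary \ref{cor:key} applies to the potential $2q$, the time $t/2$ and $\eps=s/(2t)$. Using \eqref{eq:opup} with $r=s/4$ and the continuity of the kernels, we get
\begin{equation}\label{eq:upperbump}
p_s(z)^2\,p^q_t(x,y)\leq2^{1+s/\tau}\Lambda(s/8)\,(p_{t+3s/4}*p^2_{s/4})(y-x+z).
\end{equation}
Since $p^2_{s/4}\leq\Lambda(s/8)p_{s/4}$, this proves \eqref{eq:upper}.

For the lower bound let $t'=t+3s/4$ and $\eps=s/(4t')$. Then $\eps\geq s/(7t)$, so Corollary \ref{cor:key} applies to $q$. By \eqref{eq:near} and \eqref{eq:oplow},
$$
P^q_{t+s}=P^q_{t'}P^q_{s/4}\geq\frac{P^q_{t'}\,[p^2_{s/4}]}{\Lambda(s/8)M_{s/8}(-2q)}
\geq\frac{[p_{t+s/2}*p^2_{s/2}]}{2^{1+s/\tau}\Lambda(s/8)} .
$$
In the last step we also used $M_{s/8}(-2q)\leq(200/199)^{1+s/\tau}$. The first inequality in \eqref{eq:harnack} now gives \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bridge}]
We may assume that $K_q(t)>0$, since otherwise $q=0$ almost everywhere. In (1) we may also assume that $q$ is bounded, by monotone convergence. Let $\lambda=1/(400K_q(t))$. As $\lambda A_t^*\leq e^{\lambda A^*_t}$, the double integral is at most $\lambda^{-1}p_t^{\lambda|q|}(x,y)$. This holds for almost every $y$, and then for every $y$ by Fatou's lemma. It remains to apply \eqref{eq:upper} with $s=\tau=t$.

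For (2), suppose first that $K_q(t)\leq1/400$, so that $\lambda\geq1$. By \eqref{eq:upper} with $s=\tau=t$ and $z=0$ we have $p_t^{\pm\lambda q}\leq Cp_t$. H\"older's inequality gives $p_t^{\pm q}\leq C^{1/\lambda}p_t$. The lower bound follows from $(p_t)^2\leq p_t^q\,p_t^{-q}$. The remaining times $t\leq t_0$ are reached by a bounded number of applications of the Chapman--Kolmogorov equation.
\end{proof}

\begin{proof}[Proof of \eqref{eq:subord}]
All three terms vanish if $w=y-x\leq0$. Let $w>0$. We use the classical estimates \cite[Chapter 2]{Zolotarev}
$$
p_t(w)\approx tw^{-1-\alpha}\quad(w\geq ct^{1/\alpha}),\qquad p_t(w)\approx w^{-1}I^{1/2}e^{-I}\quad(w\leq Ct^{1/\alpha}),
$$
valid for any fixed $c$ and $C$, where $I=I(t,w)=c_\alpha(t/w^\alpha)^{1/(1-\alpha)}$. Let $s=\eps t$ and $z=\eps(w\wedge t^{1/\alpha})$. Theorem \ref{th:main} gives
$$
c\,\theta_s(z)^2p_{t-s}(w-z)\leq p^q_t(x,y)\leq C\,\theta_s(z)^{-2}p_{t+s}(w+z).
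$$
If $w\geq t^{1/\alpha}$, both bounds are comparable to $tw^{-1-\alpha}$. If $w\leq t^{1/\alpha}$, then $\theta_s(z)\geq ce^{-\eps I}$, because $I$ is homogeneous of degree one in $(t,w)$. Hence
$$
c\,w^{-1}I^{1/2}e^{-(1+\eps)I}\leq p^q_t(x,y)\leq C\,w^{-1}I^{1/2}e^{-(1-\eps)I}.
$$
This implies \eqref{eq:subord}, as $I((1\pm\eps)t,w)=(1\pm\eps)^{1/(1-\alpha)}I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
Integrating (ii) in $y$ and in $x$ gives (i). For the converse, by Lemmas \ref{lem:improve} and \ref{lem:mollify} it is enough to consider $q\in C_b^\infty$ such that
$$
M_t((1+\delta)q)\leq M\quad\text{and}\quad M_t(-\delta q)\leq M
$$
for some $\delta\in(0,1]$ and $M>1$, and to prove (ii) with constants that depend on $q$ only through $\delta$ and $M$. Let $B=M^{1/\delta}$. By the monotonicity of power means,
\begin{equation}\label{eq:means}
B^{-1}\leq(P_s^{\lambda q}1)^{1/\lambda}\leq B,\qquad s\leq t,\ \lambda\in[-\delta,1+\delta]\setminus\{0\},
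\end{equation}
and the same holds for the dual process.

\emph{Upper bound.} Choose $k\geq2$ with $\lambda:=k/(k-1)<1+\delta$, and let $\gamma=(1+\delta)/\lambda$. By \eqref{eq:means}, the potential $q'=\lambda q$ satisfies \eqref{eq:gauge} with $B^2$ in place of $B$. By \eqref{eq:ntwo}, the corresponding condition \eqref{eq:young} holds with $n=2$ and some $\eps=\eps(\delta,M)$, possibly large. Put $u=t/k$, $R=u+\eps(t-u)$ and $s=u+R$. Lemma \ref{lem:harnack} gives
$$
p_s(z)^2P_u\leq\Lambda(u/4)\,[p_{2u}(\cdot+z)*p_R^2].
$$
Insert this into \eqref{eq:split} and apply \eqref{eq:opup} to both outer factors. Their times add up to $t-u$, so we obtain
$$
p_s(z)^2P^q_t\leq B^4\Lambda(u/4)\,[p_{t+R}(\cdot+z)*p_u^2]\leq B^4\Lambda(u/4)\Lambda(u)\,[p_{t+s}(\cdot+z)].
$$
Now take $z=z_s$ and use \eqref{eq:sup} and doubling. This gives the upper bound with $a_2=s/t$.

\emph{Lower bound.} Let $\gamma=-\delta$, $\beta=\delta/2$ and $n=1+1/\beta$. We claim that \eqref{eq:young} holds with some $\eps=\eps(\delta,M)<1$. The weighted arithmetic--geometric mean inequality $nr^{1/n}\leq r\rho'+(n-1)(\rho')^{-\beta}$ can be rewritten as
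$$
(r-1)(1-\rho')\leq F_{1/n}(r)+F_{-\beta}(\rho'),\qquad r,\rho'>0 .
$$
Take $\rho'=1+(\rho-1)/\eps$ and multiply by $\eps$. We see that it suffices to have
\begin{equation}\label{eq:compact}
\eps F_{-\beta}\big(1+(\rho-1)/\eps\big)\leq F_{-\delta}(\rho),\qquad B^{-2}\leq\rho\leq B^2 .
\end{equation}
The functions $F_{-\beta}(\rho)/(\rho-1)^2$ and $F_{-\delta}(\rho)/(\rho-1)^2$ extend continuously to $(0,\infty)$. The first is strictly smaller than the second. Indeed, $(\rho^{-\beta}-1)/\beta$ is strictly increasing in $\beta$ for $\rho\neq1$, and the values at $\rho=1$ are $(1+\beta)/2$ and $(1+\delta)/2$. By compactness, \eqref{eq:compact} holds for $\eps<1$ close enough to $1$, which proves the claim.

Let $u=(1-\eps)t/4$. By \eqref{eq:near}, \eqref{eq:means} and \eqref{eq:oplow},
$$
P^q_t=P^q_{t/2}P^q_{t/2}\geq\frac{P^q_{t/2}\,[p^n_{t/2}]}{(M\Lambda(t/4))^{n-1}}\geq\frac{[p_{2u}*p^n_{t-2u}]}{B\,(M\Lambda(t/4))^{n-1}} .
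$$
By Lemma \ref{lem:harnack}, we have $(p_{2u}*p^n_{t-2u})(w)\geq p_u(w-z)\,p_{t-u}(z)^n/\Lambda(u/4)$. Take $z=z_{t-u}$ and use \eqref{eq:sup} and doubling once more. This gives the lower bound with $a_1=1-u/t$.
\end{proof}

\section{Regularity}\label{sec:reg}

We first turn the integral bound (G) into a pointwise one. The next lemma is a variance estimate of Efron--Stein type.

\begin{lem}\label{lem:sub}
Let $0\leq g\leq p_\delta$ and $m\in\N$, and let $f$ be a bounded Borel function. Then
$$
[g]\big((P_{m\delta}f)^2\big)\leq2\big(\|g\|_1+1/m\big)\,P_{(m+1)\delta}(f^2).
$$
\end{lem}

\begin{proof}
Let $V(\psi)=P_\delta(\psi^2)-(P_\delta\psi)^2$. We have $\psi(x+w)^2\leq2(P_\delta\psi(x))^2+2(\psi(x+w)-P_\delta\psi(x))^2$, and hence
$$
[g](\psi^2)\leq2\|g\|_1(P_\delta\psi)^2+2V(\psi).
$$
Take $\psi=P_{m\delta}f$. Then $(P_\delta\psi)^2\leq P_{(m+1)\delta}(f^2)$. The map $V$ is convex and commutes with translations. Therefore, for $0\leq j\leq m$,
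$$
V(\psi)\leq P_{j\delta}V(P_{(m-j)\delta}f)=P_{(j+1)\delta}\big((P_{(m-j)\delta}f)^2\big)-P_{j\delta}\big((P_{(m-j+1)\delta}f)^2\big).
$$
Summing over $j$, we get $(m+1)V(\psi)\leq P_{(m+1)\delta}(f^2)$.
\end{proof}

\begin{lem}\label{lem:grad}
Let (G) hold. Let $S$ be a convolution operator and $\delta>0$, and let $f,\varphi$ be bounded Borel functions with $|\varphi|\leq S((P_\delta f)^2)$. Then for $0<\lambda\leq h(\delta)$ and $x\in\Rd$,
$$
|\nabla P_\delta\varphi(x)|\leq\frac C\lambda\sup_{|v|\leq\lambda}SP_{2\delta}(f^2)(x+v),
$$
where $C$ depends only on $C_G$.
\end{lem}

\begin{proof}
By (G), $P_\delta\varphi\in C^1(\Rd)$. Write $H=SP_{2\delta}(f^2)$ and $\Delta_v\psi=\psi(\cdot+v)-\psi$. Note that $|P_\delta\varphi|\leq H$. Let $\beta=\log_2C_G$ and fix an integer $k\geq2(1+\beta)$. We claim that
\begin{equation}\label{eq:diff}
|\Delta_v^kP_\delta\varphi(x)|\leq C\Big(\frac{|v|}{h(\delta)}\Big)^2\max_{0\leq j\leq k}H(x+jv),\qquad0<|v|\leq h(\delta).
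\end{equation}

Let $m\in\N$, $\delta'=\delta/(km)$ and $g_\pm=(p_{\delta'}-p_{\delta'}(\cdot\pm v))^+$. Then $g_\pm\leq p_{\delta'}$ and $\|g_\pm\|_1\leq|v|/h(\delta')$. For bounded $\psi$ we have
$$
|\Delta_vP_{\delta'}\psi(x)|\leq[g_+]|\psi|(x+v)+[g_-]|\psi|(x).
$$
Write $\Delta_v^kP_\delta=P_{\delta-k\delta'}(\Delta_vP_{\delta'})^k$ and $P_\delta f=(P_{m\delta'})^kf$, and apply Lemma \ref{lem:sub} $k$ times. Since $\delta-k\delta'+k(m+1)\delta'=2\delta$, we obtain
$$
|\Delta_v^kP_\delta\varphi(x)|\leq4^k\Big(\frac{|v|}{h(\delta')}+\frac1m\Big)^k\max_{0\leq j\leq k}H(x+jv).
$$
By (G), $h(\delta)\leq C_G(km)^\beta h(\delta')$. For $m=\lceil(h(\delta)/|v|)^{1/(1+\beta)}\rceil$ the expression in parentheses is at most $C(|v|/h(\delta))^{1/(1+\beta)}$. This proves \eqref{eq:diff}.

We conclude by a Marchaud-type argument. Fix a unit vector $e$. Let $\pi(\zeta)=\sum_{i=1}^k(-1)^{i-1}\zeta^i/i$ and $D_\eta=\eta^{-1}\pi(\Delta_{\eta e})$. For $\psi\in C^1$ we have $D_\eta\psi\to e\cdot\nabla\psi$ pointwise as $\eta\to0$. Moreover, $\Delta_{2\eta e}=2\Delta_{\eta e}+\Delta_{\eta e}^2$ and $\log(1+2\zeta+\zeta^2)=2\log(1+\zeta)$. It follows that
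$$
D_\eta-D_{2\eta}=\eta^{-1}R(\Delta_{\eta e})\,\Delta_{\eta e}^k
$$
for a polynomial $R$ of degree at most $k$ that depends only on $k$. Let $\eta_l=2^{-l}\lambda/k$. Telescoping and \eqref{eq:diff} give
$$
|e\cdot\nabla P_\delta\varphi(x)|\leq C\Big(\frac1{\eta_0}+\sum_{l\geq1}\frac{\eta_l}{h(\delta)^2}\Big)\sup_{|v|\leq\lambda}H(x+v),
$$
and the lemma follows because $\lambda\leq h(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}]
The constants below may depend on $X$, $h$, $q$, $\eps$ and $t_0$. Fix $t\leq t_0$ and $y\in\Rd$. Choose $\tau\in(0,\infty)$ with $K_q(\tau)\leq\eps/400$. Let $s=\eps t$ and $\delta_j=2^{-j}s\min\{1/16,\tau/t_0\}$ for $j\geq0$. Define
$$
U_{u,r}(x)=\Lambda(s)^{-1}(p_{u+s-r}*p_r^2)(y-x+z_s),\qquad u>0,\ 0<r\leq s/4 .
$$
By \eqref{eq:upperbump} and (D),
\begin{equation}\label{eq:U1}
p^q_u(\cdot,y)\leq C\,U_{u,s/4},\qquad t/2\leq u\leq t .
\end{equation}

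We have $\|\nabla p_s\|_\infty\leq\Lambda(s/2)/h(s/2)$. So there is $c_0\in(0,1]$ such that $\theta_s(z_s+v)\geq c$ for $|v|\leq2c_0h(s)$. For these $v$ and for $s/8\leq r\leq s/4$, \eqref{eq:harnack} gives
\begin{equation}\label{eq:U2}
U_{t,r}(x+v)\leq C\,p_{t+s}(y-x-v+z_s)\leq C\,\bar p_t(y-x).
\end{equation}

Let $\delta\leq\delta_0$ and $\delta<r$. With $f=p_{r-\delta}(y+z_s-\cdot)$ and $S=\Lambda(s)^{-1}P_{u+s-r}$ we have
$$
U_{u,r}=S\big((P_\delta f)^2\big),\qquad U_{u+\delta,r-\delta}=SP_{2\delta}(f^2).
$$
Hence, if $|\varphi|\leq U_{u,r}$, Lemma \ref{lem:grad} gives
\begin{equation}\label{eq:U3}
|\nabla P_\delta\varphi(x)|\leq\frac C{h(\delta)}\sup_{|v|\leq c_0h(s)}U_{u+\delta,r-\delta}(x+v).
\end{equation}
For the same $\varphi$ we also have
\begin{equation}\label{eq:U4}
|(P^q_\delta-P_\delta)\varphi|\leq C\,K_q(\delta)\,U_{u+\delta,r-\delta}.
\end{equation}
This is trivial if $K_q(\delta)=0$. Otherwise $\lambda=1/(50K_q(\delta))\geq1$, so that $|e^{A_\delta}-1|\leq\lambda^{-1}e^{\lambda A^*_\delta}$. Then \eqref{eq:U4} follows from Corollary \ref{cor:key} for the potential $\lambda|q|$, with $1,\delta,\delta$ in place of $\eps,t,\tau$.

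Put $\varphi_0=p^q_{t-\delta_0}(\cdot,y)$ and $\varphi_j=(P^q_{\delta_j}-P_{\delta_j})\,p^q_{t-2\delta_j}(\cdot,y)$ for $j\geq1$. By the Chapman--Kolmogorov equation,
$$
\Sigma_J:=\sum_{j=0}^JP_{\delta_j}\varphi_j=P_{\delta_J}\,p^q_{t-\delta_J}(\cdot,y),\qquad
p^q_t(\cdot,y)-\Sigma_J=(P^q_{\delta_J}-P_{\delta_J})\,p^q_{t-\delta_J}(\cdot,y).
$$
By \eqref{eq:U1} and \eqref{eq:U4}, $|\varphi_j|\leq CK_q(\delta_j)U_{t-\delta_j,\,s/4-\delta_j}$ for $j\geq1$. Combining this with \eqref{eq:U1}--\eqref{eq:U4}, we find that on the closed ball with center $x$ and radius $c_0h(s)$,
\begin{gather*}
|\nabla P_{\delta_0}\varphi_0|\leq\frac{C}{h(t)}\,\bar p_t(y-x),\qquad
|\nabla P_{\delta_j}\varphi_j|\leq C\,\frac{K_q(\delta_j)}{h(\delta_j)}\,\bar p_t(y-x)\quad(j\geq1),\\
|p^q_t(\cdot,y)-\Sigma_J|\leq C\,K_q(\delta_J)\,\bar p_t(y-x).
\end{gather*}
Since $K_q$ is non-decreasing and $h$ is doubling,
$$
\sum_{j=1}^J\frac{K_q(\delta_j)}{h(\delta_j)}\leq C\int_{\delta_J}^{\delta_0}\frac{K_q(u)}{h(u)}\frac{du}u .
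$$

Given $\delta\in(0,t]$, take $J=0$ if $\delta>\delta_0$, and otherwise choose $J$ with $\delta\leq\delta_J<2\delta$. In both cases $K_q(\delta_J)\leq2K_q(\delta)$. The mean value theorem, applied to $\Sigma_J$, now gives \eqref{eq:holder} for $|x-x'|\leq c_0h(s)$. For larger $|x-x'|$ we have $\omega_t(|x-x'|)\geq c$, and \eqref{eq:holder} follows from \eqref{eq:U1} and \eqref{eq:U2}.

If $\ell(t)<\infty$, then the series $\sum_j\nabla P_{\delta_j}\varphi_j$ converges uniformly, and $\Sigma_J\to p_t^q(\cdot,y)$ uniformly. Hence $p^q_t(\cdot,y)\in C^1(\Rd)$ and \eqref{eq:grad} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
The function $\bar p_t$ is a probability density bounded by $\Lambda(t)$. Therefore $\int\bar p_t(y-x)|\varphi(y)|\,dy\leq\Lambda(t)^{1/r}\|\varphi\|_r$, and the first assertion follows from \eqref{eq:holder}. The second follows from the first, because $\omega_t(|x-x'|)\leq\ell(t)|x-x'|$.
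\end{proof}

We finish by comparing Theorem \ref{th:reg} with \cite[Theorem 1.2]{GKS}, using the notation of that paper. Under the assumptions (A) and (B) made there, \cite[Lemmas 2.1, 2.3 and 2.4]{GKS} show that (H), (D) and (G) hold. For small times, our $h$ can be taken to be a multiple of the function $h$ used there. These lemmas also show that $\bar p_t\approx p_t$ for $t\leq t_0$.

Let $q\in\KatoC_a$ and $1/a+1/b=1$. Then $K_q(u)\leq Cu^{1/b}$ for $u\leq t_0$, by \cite[Corollary 3.3]{GKS} and H\"older's inequality. If $a\in(1,2]$ and $r\leq h(t)$, choose $\delta\leq t$ with $h(\delta)\approx r$. Then \cite[Lemmas 2.1 and 2.2]{GKS} give $\omega_t(r)\leq C(r/h(t))^{\alpha_1/b}$. If $b<\alpha_1$, they give $\ell(t)\leq C/h(t)$. So both estimates of \cite[Theorem 1.2]{GKS} hold with the free kernel in place of the majorant $G_n$, and without the assumption (C).

\begin{thebibliography}{99}

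\bibitem{AS} M. Aizenman and B. Simon. Brownian motion and Harnack inequality for Schr\"odinger operators. \emph{Comm. Pure Appl. Math.}, 35:209--273, 1982.

\bibitem{BE} D. Bakry and M. \'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, pages 177--206. Springer, 1985.

\bibitem{BHLLMY} F. Bauer, P. Horn, Y. Lin, G. Lippner, D. Mangoubi, and S.-T. Yau. Li--Yau inequality on graphs. \emph{J. Differential Geom.}, 99:359--405, 2015.

\bibitem{BBS} K. Bogdan, Y. Butko, and K. Szczypkowski. Majorization, 4G Theorem and Schr\"odinger perturbations. \emph{J. Evol. Equ.}, 16:241--260, 2016.

\bibitem{BDS} K. Bogdan, J. Dziuba\'nski, and K. Szczypkowski. Sharp Gaussian estimates for heat kernels of Schr\"odinger operators. \emph{Integral Equations Operator Theory}, 91, 2019.

\bibitem{BHJ} K. Bogdan, W. Hansen, and T. Jakubowski. Time-dependent Schr\"odinger perturbations of transition densities. \emph{Studia Math.}, 189:235--254, 2008.

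\bibitem{BS} K. Bogdan and K. Szczypkowski. Gaussian estimates for Schr\"odinger perturbations. \emph{Studia Math.}, 221:151--173, 2014.

\bibitem{CKS} Z.-Q. Chen, P. Kim, and R. Song. Stability of Dirichlet heat kernel estimates for non-local operators under Feynman--Kac perturbation. arXiv:1112.3401.

\bibitem{CW} Z.-Q. Chen and L. Wang. Stability of heat kernel estimates for diffusions with jumps under non-local Feynman--Kac perturbations. arXiv:1702.04489.

\bibitem{CZ} K. L. Chung and Z. Zhao. \emph{From Brownian Motion to Schr\"odinger's Equation}. Springer, 1995.

\bibitem{Esseen} C.-G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete}, 9:290--308, 1968.

\bibitem{GKS} T. Grzywny, K. Kaleta, and P. Sztonyk. Heat kernels of non-local Schr\"odinger operators with Kato potentials. arXiv:2204.04239.

\bibitem{JS} T. Jakubowski and K. Szczypkowski. Sharp and plain estimates for Schr\"odinger perturbation of Gaussian kernel. arXiv:2012.06817.

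\bibitem{KKK} D. Kim, P. Kim, and K. Kuwae. Stability of estimates for fundamental solutions under Feynman--Kac perturbations for symmetric Markov processes. arXiv:2204.01419.

\bibitem{Price} T. McMurray Price. An inequality for the heat kernel on an Abelian Cayley graph. arXiv:1612.07306.

\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{SSW} R. L. Schilling, P. Sztonyk, and J. Wang. Coupling property and gradient estimates of L\'evy processes via the symbol. \emph{Bernoulli}, 18:1128--1149, 2012.

\bibitem{Simon} B. Simon. Schr\"odinger semigroups. \emph{Bull. Amer. Math. Soc. (N.S.)}, 7:447--526, 1982.

\bibitem{Song} R. Song. Two-sided estimates on the density of the Feynman--Kac semigroups of stable-like processes. \emph{Electron. J. Probab.}, 11:146--161, 2006.

\bibitem{Takeda} M. Takeda. Gaussian bounds of heat kernels for Schr\"odinger operators on Riemannian manifolds. \emph{Bull. Lond. Math. Soc.}, 39:85--94, 2007.

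\bibitem{WZ} F. Weber and R. Zacher. Li--Yau inequalities for general non-local diffusion equations via reduction to the heat kernel. arXiv:2012.12974.

\bibitem{Zolotarev} V. M. Zolotarev. \emph{One-dimensional Stable Distributions}. American Mathematical Society, 1986.

\end{thebibliography}

\end{document}
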